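\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\partial}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Enhanced dissipation from mixing rates]{Enhanced dissipation time-scales from mixing rates:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Coti Zelati, Delgadino and Elgindi that convert polynomial and exponential
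mixing rates into enhanced dissipation time-scales. We normalize the viscous solution and estimate its distance from the
inviscid evolution from above and from below. The resulting inequality is linear in the Dirichlet quotient, and one
integration in time turns it into an explicit decay estimate for an arbitrary mixing rate. There is no contradiction
argument, frequency cut-off, selection of good times or iteration. We recover the original theorems in their abstract,
non-autonomous setting and with their explicit constants, except in one small range of parameters, where we show that the
original statement needs a correction.
\end{abstract}

\maketitle

\section{Introduction}
Stirring moves a passive scalar to small scales, where diffusion acts quickly. We are concerned with the quantitative form
of this principle. The model case is a divergence-free velocity field $\uu\in L^\infty_tW^{1,\infty}_x$ on $\T^d$, with the
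transport equation
\begin{equation}\label{eq:transport}
\de_t f+\uu\cdot\nabla f=0
\end{equation}
and, for a diffusivity $\nu>0$ and a mean-free datum $f^{in}\in L^2$, the advection-diffusion equation
\begin{equation}\label{eq:advdiff}
\de_t f^\nu+\uu\cdot\nabla f^\nu=\nu\Delta f^\nu,\qquad f^\nu(0)=f^{in}.
\end{equation}

\subsection{Mixing in fluid flows}
Equation \eqref{eq:transport} conserves the $L^2$ norm, so mixing is measured in a weaker norm, usually that of
$\dot H^{-1}$ (see \cite{LTD11}). We say that $\uu$ mixes at rate $\varrho$ if all mean-free solutions of
\eqref{eq:transport} satisfy
\begin{equation}\label{eq:mixintro}
\|f(s+\tau)\|_{\dot H^{-1}}\le\varrho(\tau)\|f(s)\|_{\dot H^1},\qquad \forall s\ge0,\ \forall\tau>0.
\end{equation}
The problem is to deduce from \eqref{eq:mixintro} that $f^\nu$ decays on a time-scale shorter than $\nu^{-1}$.

\subsection{Enhanced dissipation in fluid flows}
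For steady flows, Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ08} gave a spectral criterion for enhanced
dissipation, and Wei \cite{Wei21} reproved it by resolvent estimates. The criterion carries no rate. Rates were derived
from \eqref{eq:mixintro} by Feng and Iyer \cite{FI19} and by Coti Zelati, Delgadino and Elgindi \cite{CDE20}. The main
results of \cite{CDE20} give, in an abstract Hilbert space setting, the time-scale $\nu^{-2/(2+p)}$ when
$\varrho(\tau)\sim\tau^{-p}$ and the time-scale $|\ln\nu|^{2/p}$ when $\varrho(\tau)\sim\e^{-\tau^p}$. Each is proved by
contradiction. One selects a good time interval and a good time inside it, splits the solution into low and high
frequencies, optimizes the cut-off, and finally iterates in time.

The simplest earlier proof that we know of is due to Cooperman, Iyer, Rowan and Son \cite{CIRS25}, who treat Lipschitz
flows on the torus and let the rate depend on $s$. It has two stages. They first show that a fraction of order $1/\tau$ of
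the energy is lost in a time window of length $\tau$, where $\varrho(\tau)\approx\nu\tau^2$
\cite[Proposition 1.4]{CIRS25}. They then iterate over many windows \cite[Corollary 1.5]{CIRS25}. The sharper time-scale
$|\ln\nu|$ is known for particular flows \cite{ELM25} and under stronger mixing hypotheses \cite{ACF26}. We do not pursue it
here.

\subsection{The main results}
We prove one estimate, in one step, and read off both theorems of \cite{CDE20} from it. For \eqref{eq:advdiff} the
statements are as follows.

\medskip
\noindent\textbf{General mixing rates} [Theorem \ref{thm:main}].
If \eqref{eq:mixintro} holds, then for all $\nu>0$ and all $t>\tau>0$,
\begin{equation}\label{eq:mainintro}
\|f^\nu(t)\|_{L^2}\le
\exp\left(-\frac{4(t-\tau)}{4\varrho(\tau)/\nu+\tau+2\|\nabla\uu\|_{L^\infty}\tau^2}\right)\|f^{in}\|_{L^2}.
\end{equation}

\medskip
\noindent\textbf{Polynomial mixing} [Theorem \ref{thm:poly}].
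For $\varrho(\tau)=a\tau^{-p}$, the choice $\tau=\frac12\nu^{-1/(2+p)}$ gives the time-scale $\nu^{-2/(2+p)}$.

\medskip
\noindent\textbf{Exponential mixing} [Theorem \ref{thm:exp}].
For $\varrho(\tau)=a_1\e^{-a_2\tau^p}$, the choice $\tau=(|\ln\nu|/a_2)^{1/p}$ gives the time-scale $|\ln\nu|^{2/p}$.

\medskip
The idea is to follow the unit vector $w=f^\nu/\|f^\nu\|_{L^2}$ and the Dirichlet quotient $N=\|\nabla w\|_{L^2}^2$. The
exponent we want to bound is exactly $\nu\int_0^tN$. If $N$ is small, then $w$ stays close to the inviscid evolution, and
yet mixing makes the two nearly orthogonal. We express this conflict as an inequality that is linear in $N$ and holds for
\emph{every} starting time. It can therefore simply be integrated, so that no times have to be selected and nothing has to
be iterated.

\begin{remark}[Provenance]
Comparing the viscous and inviscid dynamics goes back to \cite{CKRZ08}, and controlling their distance through the $H^1$
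energy estimate is an idea of \cite{CDE20}. The balance $\varrho(\tau)\approx\nu\tau^2$ behind \eqref{eq:mainintro} is
explicit in \cite{CIRS25}. The normalized solution and the differential inequality for $N$ are classical tools for backward
uniqueness and long-time asymptotics \cite{BT73,FS84}. For \eqref{eq:advdiff} they have been used to bound $N$ from above,
and hence the energy from below \cite{Poon96,MD18}. Our contribution is to combine them with mixing to bound the integral
of $N$ from below. Our comparison with \cite{CIRS25} rests on the statements and the outline in its introduction, and not on
the details of its proof. Individual elementary steps may well be common to both arguments.
\end{remark}

\begin{remark}[Constants]
The explicit constants and ranges of $\nu$ and $t$ in \cite{CDE20} are all recovered, with one exception. For exponential
mixing with $p<1/2$, we require $a_2|\ln\nu|>1$ in place of $a_2|\ln\nu|>4^p/2$. Without this change the statement is false
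(Section \ref{sub:threshold}).
\end{remark}

\subsection{Structure of the article}
Section \ref{sec:abstract} contains the abstract setting and all three theorems. The whole mechanism is in
Section \ref{sub:general}, and Sections \ref{sub:poly} and \ref{sub:exp} only substitute values of $\tau$.
Section \ref{sec:examples}, which the proofs do not use, treats passive scalars and the counterexample just mentioned.

\section{The abstract result}\label{sec:abstract}

\subsection{The functional setting}
We work in the setting of \cite[Section 2]{CDE20}. The space $H$ is a real or complex Hilbert space, $A$ is a strictly
positive self-adjoint operator on $H$, and $\|\phi\|_{H^\sigma}=\|A^{\sigma/2}\phi\|_H$. In particular,
$|\langle\phi,\psi\rangle|\le\|\phi\|_{H^{-1}}\|\psi\|_{H^1}$. The operators $B(t)$, $t\ge0$, are antisymmetric and satisfy
\begin{equation}\label{eq:B}
|\Re\langle B(t)\phi,A\phi\rangle|\le c_B\|\phi\|_{H^1}^2
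\end{equation}
for a constant $c_B>0$. We write $U(t,s)$ for the unitary evolution of the inviscid equation $\de_tf+B(t)f=0$ from time $s$
to time $t$. The viscous problem is
\begin{equation}\label{eq:viscous}
\de_tf^\nu+B(t)f^\nu+\nu Af^\nu=0,\qquad f^\nu(0)=f^{in}.
\end{equation}
The compactness of $A^{-1}$, which is also assumed in \cite{CDE20}, plays no role below.

\subsection{Basic properties of solutions}\label{sub:basic}
As in \cite{CDE20}, well-posedness is part of the setting. That is, the two equations are uniquely solvable, data
$f^{in}\in H^1$ give $f^\nu\in C([0,\infty);H^1)\cap L^2_{loc}([0,\infty);H^2)$, and the usual energy computations and
Duhamel's formula are valid. Pairing \eqref{eq:viscous} with $f^\nu$ and using antisymmetry gives
\begin{equation}\label{eq:energy0}
\ddt\|f^\nu\|_H^2=-2\nu\|f^\nu\|_{H^1}^2.
\end{equation}
Pairing it with $Af^\nu$ and using \eqref{eq:B} gives
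\begin{equation}\label{eq:energy1}
\ddt\|f^\nu\|_{H^1}^2\le2c_B\|f^\nu\|_{H^1}^2-2\nu\|Af^\nu\|_H^2.
\end{equation}
It is enough that \eqref{eq:energy1} hold in the sense of distributions, since we only multiply it by a positive $C^1$
function and integrate.

\subsection{General mixing rates}\label{sub:general}

\begin{theorem}[General mixing rates]\label{thm:main}
Assume \eqref{eq:B}. Let $\nu>0$ and $t>\tau>0$, and let $\varrho>0$ be a number such that
\begin{equation}\label{eq:mix}
\|U(s+\tau,s)\phi\|_{H^{-1}}\le\varrho\|\phi\|_{H^1},\qquad\forall s\in[0,t-\tau],\ \forall\phi\in H^1.
\end{equation}
Then, for every $f^{in}\in H$,
\begin{equation}\label{eq:main}
\|f^\nu(t)\|_H\le\exp\left(-\frac{4(t-\tau)}{4\varrho/\nu+\tau+2c_B\tau m}\right)\|f^{in}\|_H,
\qquad m=\min\{\tau,t-\tau\}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:energy0} the viscous evolution is a contraction on $H$. We may thus assume that $f^{in}\in H^1$, by density,
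and that $f^\nu\neq0$ on $[0,t]$, since otherwise $f^\nu(t)=0$. Set
\[
w=\frac{f^\nu}{\|f^\nu\|_H},\qquad N=\|w\|_{H^1}^2=\langle Aw,w\rangle.
\]
Then \eqref{eq:energy0} says that $(\ln\|f^\nu\|_H)'=-\nu N$. Hence
\begin{equation}\label{eq:w}
\|f^\nu(t)\|_H=\e^{-\nu\int_0^tN}\|f^{in}\|_H
\qquad\text{and}\qquad
\de_tw+Bw=g,\quad g:=\nu(Nw-Aw).
\end{equation}
By the quotient rule, \eqref{eq:energy0} and \eqref{eq:energy1} give $N'\le2c_BN-2\nu\|Aw\|_H^2+2\nu N^2$. Therefore
\begin{equation}\label{eq:g}
\|g\|_H^2=\nu^2\big(\|Aw\|_H^2-N^2\big)\le c_B\nu N-\frac\nu2N'.
\end{equation}
For $s\in[0,t-\tau]$, we compare the unit vectors $w(s+\tau)$ and $v=U(s+\tau,s)w(s)$. Duhamel's formula, the
Cauchy--Schwarz inequality and \eqref{eq:g} give
\[
\|w(s+\tau)-v\|_H^2\le\tau\int_s^{s+\tau}\|g\|_H^2\le\frac{\nu\tau}{2}N(s)+c_B\nu\tau\int_s^{s+\tau}N.
\]
On the other hand, \eqref{eq:mix} gives
\[
\|w(s+\tau)-v\|_H^2=2-2\Re\langle v,w(s+\tau)\rangle\ge2-2\varrho\sqrt{N(s)N(s+\tau)}\ge2-\varrho N(s)-\varrho N(s+\tau).
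\]
Together,
\begin{equation}\label{eq:key}
2\le\Big(\varrho+\frac{\nu\tau}{2}\Big)N(s)+\varrho N(s+\tau)+c_B\nu\tau\int_s^{s+\tau}N.
\end{equation}
We integrate over $s\in[0,t-\tau]$. A given time lies in $[s,s+\tau]$ for a set of such $s$ of measure at most $m$, so
\[
2(t-\tau)\le\Big(\frac{2\varrho}{\nu}+\frac\tau2+c_B\tau m\Big)\,\nu\int_0^tN.
\]
In view of \eqref{eq:w}, this is \eqref{eq:main}.
\end{proof}

For $t\ge2\tau$ we have $m=\tau$ and $t-\tau\ge t/2$, and \eqref{eq:main} yields
\begin{equation}\label{eq:simple}
\|f^\nu(t)\|_H\le\exp\left(-\frac{2t}{4\varrho/\nu+\tau+2c_B\tau^2}\right)\|f^{in}\|_H.
\end{equation}

\begin{remark}
Mixing is used at a single lag $\tau$, and only for initial times up to $t-\tau$. Rates that depend on the initial time,
such as $D(1+s^k)\e^{-\gamma\tau}$ in \cite{CIRS25}, therefore need no separate argument. Take $t=C|\ln\nu|^2$ and
$\tau=\gamma^{-1}\ln(D(1+t^k)/\nu)$, so that \eqref{eq:mix} holds with $\varrho=\nu$. For $C=C(\gamma,c_B)$ large and $\nu$
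small, \eqref{eq:simple} gives $\|f^\nu(t)\|_H\le\frac12\|f^{in}\|_H$.
\end{remark}

\subsection{Polynomial mixing}\label{sub:poly}

\begin{theorem}[Polynomial mixing]\label{thm:poly}
Assume \eqref{eq:B}, and suppose that for some $a,p>0$,
\[
\|U(s+\tau,s)\phi\|_{H^{-1}}\le a\tau^{-p}\|\phi\|_{H^1},\qquad\forall s\ge0,\ \forall\tau>0,\ \forall\phi\in H^1.
\]
Then, for all $\nu\in(0,1)$ and $f^{in}\in H$,
\[
\|f^\nu(t)\|_H\le\e^{-c\nu^qt}\|f^{in}\|_H,\qquad\forall t>\nu^{-q},
\qquad\text{where}\quad q=\frac{2}{2+p},\quad c=\frac{4}{1+c_B+2^{p+3}a}.
\]
\end{theorem}

\begin{proof}
Let $T=\nu^{-q}>1$, $\tau=\frac12\sqrt T$ and $\varrho=a\tau^{-p}$. Then $2\tau\le T<t$, and $\varrho/\nu=2^paT$ because
$\nu^{-1}=T^{1+p/2}$. The denominator in \eqref{eq:simple} is thus at most $\frac12(2^{p+3}a+1+c_B)T$.
\end{proof}

\begin{remark}
This contains \cite[Theorem 2.1]{CDE20}, where the constant is smaller:
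\[
c\ge\min\left\{\frac{2}{1+c_B},\frac{1}{2^{p+2}a}\right\}\ge\frac1{128}\min\left\{\frac1{2(1+c_B)},\frac1{4^pa}\right\}.
\]
\end{remark}

\subsection{Exponential mixing}\label{sub:exp}

\begin{theorem}[Exponential mixing]\label{thm:exp}
Assume \eqref{eq:B}, and suppose that for some $a_1,a_2,p>0$,
\begin{equation}\label{eq:expmix}
\|U(s+\tau,s)\phi\|_{H^{-1}}\le a_1\e^{-a_2\tau^p}\|\phi\|_{H^1},\qquad\forall s,\tau\ge0,\ \forall\phi\in H^1.
\end{equation}
Let $\kappa_p=\max\{4^p/2,1\}$ and
\begin{equation}\label{eq:range}
0<\nu<\min\left\{\e^{-\kappa_p/a_2},\ \e^{-1},\ \e^{-a_1^{p/2}}\right\}.
\end{equation}
Then, for every $f^{in}\in H$,
\begin{equation}\label{eq:expdecay}
\|f^\nu(t)\|_H\le\e^{-c_0|\ln\nu|^{-2/p}t}\|f^{in}\|_H,\qquad\forall t>|\ln\nu|^{2/p},
\qquad\text{where}\quad c_0=\frac1{128}\min\left\{\frac{a_2^{2/p}}{32(1+c_B)},1\right\}.
\end{equation}
\end{theorem}

\begin{proof}
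Let $L=|\ln\nu|$, $T=L^{2/p}$ and $\tau=(L/a_2)^{1/p}$. Then \eqref{eq:mix} holds with $\varrho=a_1\nu$, and
$\tau^2=a_2^{-2/p}T$. By \eqref{eq:range}, we have $a_1<T$ and $\tau=(a_2L)^{-1/p}T<T$. For $t\ge2\tau$, estimate
\eqref{eq:simple} therefore gives decay at rate at least
\[
\frac{2}{(5+2c_Ba_2^{-2/p})T}\ge\frac1T\min\left\{\frac15,\frac{a_2^{2/p}}{2c_B}\right\}\ge\frac{c_0}{T}.
\]
If $p\ge1$, then $a_2L>4^p/2\ge2^p$, so $2\tau<T$ and the proof is complete.

It remains to consider $p<1$ and $T<t<2\tau$, a case that is empty for small $\nu$. Here $1<L<T<2\tau$, so
$a_2(\tau-\frac12)^p\ge L(1-\frac1{2\tau})\ge L-1$. We apply \eqref{eq:main} at time $\tau$ with lag $\tau-\frac12$, for
which $\varrho/\nu\le\e a_1\le2\e\tau$ and $m\le\frac12$. Since $t>\tau$, we obtain
$\|f^\nu(t)\|_H\le\e^{-\theta}\|f^{in}\|_H$ with
\[
\theta=\frac{2}{(8\e+1+c_B)\tau}\ge\frac{t}{24(1+c_B)\tau^2}=\frac{a_2^{2/p}\,t}{24(1+c_B)T}\ge\frac{c_0t}{T}.\qedhere
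\]
\end{proof}

\begin{remark}
For $p\ge1/2$ this is exactly \cite[Theorem 2.5]{CDE20}. For $p<1/2$ the only difference is that $\kappa_p=1$ replaces
$4^p/2$ in \eqref{eq:range}.
\end{remark}

\section{Concrete examples}\label{sec:examples}

\subsection{Passive scalars}
Let $H$ be the space of mean-free functions in $L^2(\T^d)$, with $A=-\Delta$ and $B(t)=\uu(t)\cdot\nabla$ as in the
introduction. Since $\uu$ is Lipschitz and divergence-free, $U(t,s)$ is composition with a measure-preserving bi-Lipschitz
map, and the properties in Section \ref{sub:basic} are standard parabolic theory. Integration by parts gives
\[
\langle\uu\cdot\nabla\phi,-\Delta\phi\rangle
=\sum_{i,j}\int_{\T^d}\de_iu_j\,\de_i\phi\,\de_j\phi\,\dd x+\frac12\int_{\T^d}\uu\cdot\nabla|\nabla\phi|^2\,\dd x,
\]
and the last integral vanishes. Thus \eqref{eq:B} holds with $c_B=\|\nabla\uu\|_{L^\infty}$, and Theorem \ref{thm:main}
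implies \eqref{eq:mainintro}.

\subsection{The restriction on the diffusivity}\label{sub:threshold}
Let $p<1/2$ and fix $\kappa\in(4^p/2,1)$. We show that \eqref{eq:expdecay} can fail when $a_2|\ln\nu|=\kappa$, so that
$\kappa_p=1$ cannot be lowered in \eqref{eq:range}. The example is a flow that stays at rest for a long time before it
starts to mix.

Given $\nu<\e^{-1}$, set $L=|\ln\nu|$ and
\[
a_1=1,\qquad a_2=\frac\kappa L,\qquad T_1=\kappa^{-1/(2p)}L^{2/p},\qquad
\lambda=\e^{1+a_2T_1^p}=\e\,\nu^{-\sqrt\kappa}.
\]
On $H=L^2(\R)$, let $A=\lambda(-\de_x^2+\e^{2|x|})$, which has compact inverse. Let $B(t)=0$ for $t\le T_1$ and
$B(t)=\de_x$ for $t>T_1$. Then $\|B(t)\phi\|_H\le\|\phi\|_{H^1}$, and \eqref{eq:B} holds with $c_B=1$, because
\[
\Re\langle\de_x\phi,A\phi\rangle=-\lambda\int_\R\operatorname{sign}(x)\,\e^{2|x|}|\phi|^2\,\dd x.
\]
The operator $U(s+\tau,s)$ is a translation by some $h\ge0$ with $\tau\le T_1+h$. Since $|x|+|x-h|\ge h$, the
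Cauchy--Schwarz inequality gives
\[
|\langle U(s+\tau,s)\phi,\psi\rangle|\le\lambda^{-1}\e^{-h}\|\phi\|_{H^1}\|\psi\|_{H^1}.
\]
Moreover $a_2\tau^p\le a_2T_1^p+h^p\le\ln\lambda+h$. Hence \eqref{eq:expmix} holds, and so does \eqref{eq:range} with
$4^p/2$ in place of $\kappa_p$.

Now let $f^{in}$ be the ground state of $-\de_x^2+\e^{2|x|}$, with eigenvalue $\mu$. On $[0,T_1]$ the solution $f^\nu$
decays at the exact rate $\nu\lambda\mu$. As $T_1>L^{2/p}$, estimate \eqref{eq:expdecay} at $t=T_1$ would require
\[
\e\mu\,\nu^{1-\sqrt\kappa}\ge c_0L^{-2/p}=2^{-13}\kappa^{2/p}|\ln\nu|^{-4/p},
\]
which is false for small $\nu$. The correction concerns only the explicit threshold on $\nu$, and leaves the time-scale
$|\ln\nu|^{2/p}$ of \cite{CDE20} untouched.

\end{document}
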